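\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\zno}{z_{\mathrm{no}}}
\newcommand{\zend}{z_{\mathrm{end}}}

\begin{document}

\title{A Short Proof of the Logarithmic Separation\\ between LZ77 and LZ-End}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

LZ77~\cite{lz77} compresses a string by cutting it into phrases, each of
them a new character or a copy of earlier text. LZ-End~\cite{KN13} supports
faster extraction by admitting only copies whose source stops where some
phrase stops. For a string $S$ of length $n$, write $\zno(S)$ for the size
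of its non-overlapping LZ77 parsing and $\zend(S)$ for the size of its
smallest LZ-End parsing. Bille, G{\o}rtz, Jessen, Li, Tarnow, and
Zhou~\cite{BGJLTZ} recently proved that $\zend(S)/\zno(S)$ can be
$\Omega(\log n)$, even for binary strings. This note gives a simpler proof
of their theorem.

\paragraph{Our results.}
For each power of two $k$ we construct an explicit binary string $T_k$ with
\[
 |T_k|=\Theta(k^2\log k),\qquad \zno(T_k)=O(k),\qquad
 \zend(T_k)=\Omega(k\log k).
\]
The strings are different from those of~\cite{BGJLTZ}, but they have exactly
the same length and satisfy the same bounds, constants included. The
consequences for grammars and for phrases with an appended character
therefore carry over.

The earlier proof starts over a large alphabet. It orders a sequence of
updates by bit reversal, defines events on a tree over the columns, locates
a phrase for each event by a double minimization, and uses lowest common
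ancestors to tell these phrases apart. It then encodes the string in binary
and runs the argument again in bit coordinates. The proof below works with a
binary string from the outset. It consists of one recurrence and one
inequality that telescopes.

\paragraph{The Recursive Construction.}
Take $4q+1$ binary codewords $B_0(0),\ldots,B_0(4q)$, each one bit flip away
from the next, and build longer words by the rule
\[
 B_{i+1}(t)=B_i(\lfloor t/2\rfloor)\,B_i(2q+\lceil t/2\rceil).
\]
The string is the list of all words of some level $j$. Increasing $t$ by one
changes only one of the two arguments on the right. Neighbouring words thus
stay one flip apart, and LZ77 spends three phrases on every word after the
first.

For LZ-End, cut the string into words of level $i$ and let $N_i$ count the
pieces in which a phrase ends. We find $q$ pieces of level $i+1$ that have a
phrase end in both halves. This gives $N_i\ge N_{i+1}+q$, so there are at
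least $jq$ phrases.

\subsection*{Related work}

The closest work is~\cite{BGJLTZ}. Besides the theorem, we take three ideas
from it: listing successive versions of an array, obtaining a phrase end from
the earliest place where a certain configuration appears, and using headers
to align codewords. Our count of pieces with a phrase end in both halves is
the counterpart of their charging scheme, which recalls Wilber's bound for
search trees~\cite{Wilber}. The new ingredient is the recurrence. It uses
the same index set on every level, so each level is handled by the same
short argument, with no columns or update times to keep track of.

Shibata and Fujie~\cite{SF} had already used array versions in bit-reversal
order to prove logarithmic sensitivity bounds for LZ77, and Fujie~\cite{Fujie}
adapted that family to the LZRR parsing. Our bit flips still follow a pattern
of this kind, as they alternate between the two halves of a word at every
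level. The fact that a leftmost occurrence must meet a phrase end is
standard. It is applied level by level, for upper bounds, in the analysis of
block trees~\cite{BlockTrees}. Our codewords combine a Gray code~\cite{Gray}
with the comma-free property of Golomb, Gordon, and Welch~\cite{GGW}.

Earlier lower bounds on the ratio of greedy LZ-End to LZ77 tended to
two~\cite{KN13,Ideue}. For the ratio of the smallest grammar to
non-overlapping LZ77, Rytter~\cite{Rytter} and Charikar et
al.~\cite{Charikar} proved the upper bound $O(\log n)$, and the latter paper
gave the lower bound $\Omega(\log n/\log\log n)$.

\paragraph{AI Declaration.}
This note was written by an AI system, Claude. Its proofs have not been
checked by a human or by a proof assistant.

\paragraph{Organization.}
Section~\ref{sec:def} defines the parsings, and Section~\ref{sec:results}
states the theorem and its corollary for grammars. The whole proof of the
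theorem is in Section~\ref{sec:construction}. Section~\ref{sec:appended}
treats phrases with an appended character.

\section{Definitions}\label{sec:def}

We follow the conventions of~\cite{BGJLTZ} and write $\log$ for $\log_2$.

\paragraph{Strings and phrases.}
A \emph{parsing} cuts a string into nonempty \emph{phrases}. A \emph{phrase
end} is the position of the last character of a phrase.

\paragraph{LZ77.}
In a non-overlapping LZ77 parsing, a phrase is either the first occurrence of
a single character or a \emph{copy}. A copy has a \emph{source}, which is an
occurrence of the same text lying entirely to its left. A nonempty suffix of
a copy is again a valid copy, so the greedy parsing has the fewest phrases.

\paragraph{LZ-End.}
An LZ-End parsing is a non-overlapping LZ77 parsing in which the last
position of every source is a phrase end.

\paragraph{Number of phrases.}
The minimum numbers of phrases in these two kinds of parsing of $S$ are
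$\zno(S)$ and $\zend(S)$, respectively.

\section{Results}\label{sec:results}

\begin{theorem}[Bille et al.~\cite{BGJLTZ}]\label{thm:main}
Let $k=2^h$ with $h\ge0$ an integer, and put $c=2\lceil\log(3k+1)\rceil+6$.
Some binary string $T_k$ of length $n=c(k+1)^2$ satisfies
\[
 \zno(T_k)\le c+11k \qquad\text{and}\qquad \zend(T_k)\ge\frac{k\log k}{2}.
\]
In particular, $\zend(T_k)/\zno(T_k)=\Omega(\log n)$.
\end{theorem}

\subsection{Consequence for Grammar Compression}

Let $g(S)$ be the smallest total length of the right-hand sides in an acyclic
grammar that has one rule per variable and derives $S$. The next statement is
deduced as in~\cite{BGJLTZ}, through the conversion
of~\cite{Rytter,Charikar}. It plays no part in the proof of the theorem.

\begin{corollary}
We have $g(T_k)\ge(k\log k)/2$, and so $g(T_k)/\zno(T_k)=\Omega(\log n)$.
\end{corollary}
\begin{proof}
In the derivation tree of a smallest grammar for $S$, expand only the
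leftmost occurrence of each variable. At most $g(S)$ leaves remain, and they
define a parsing of $S$. A leaf labelled by a variable copies the expanded
occurrence, which lies to its left and finishes with a leaf. A leaf labelled
by a character is the first occurrence of that character, or else copies the
first occurrence, which is a leaf too. Hence $\zend(S)\le g(S)$.
\end{proof}

\section{Construction with Binary Strings}\label{sec:construction}

Fix integers $q\ge1$ and $j\ge0$, and let $d=\lceil\log(4q+1)\rceil$. A Gray
code lists the $d$-bit strings, without repetition, so that neighbours differ
in one bit. (To get one, prefix $0$ to the list for $d-1$ bits, and then
prefix $1$ to the same list in reverse order.) For $0\le t\le4q$, let
$\gamma_1\cdots\gamma_d$ be entry $t$ of this list and set
\[
 B_0(t)=110\,\gamma_10\,\gamma_20\cdots\gamma_d0 ,
\]
a word of length $\ell=2d+3$. For $i\ge0$ and $0\le t\le4q$ define
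\begin{equation}\label{eq:rec}
 B_{i+1}(t)=B_i(\lfloor t/2\rfloor)\,B_i(2q+\lceil t/2\rceil).
\end{equation}
Our string is
\[
 \mathcal S=B_j(0)\,B_j(1)\cdots B_j(4q),
\]
and we call its $4q+1$ factors \emph{rows}.

For $0\le i\le j$, expanding the rows by~\eqref{eq:rec} cuts $\mathcal S$
into pieces of length $\ell2^i$, the \emph{$i$-blocks}. A piece that arises
as $B_i(t)$ has \emph{index} $t$. Each $(i+1)$-block consists of two
$i$-blocks, its halves, and
\begin{equation}\label{eq:halves}
 \text{left halves have index at most $2q$, right halves have index at least $2q$.}
\end{equation}
For example, if $q=1$ and $j=2$, the indices of the blocks are
\[
\begin{array}{l|ccccc}
 \text{$2$-blocks} & 0&1&2&3&4\\
 \text{$1$-blocks} & 0\,2&0\,3&1\,3&1\,4&2\,4\\
 \text{$0$-blocks} & 02\,13&02\,14&03\,14&03\,24&13\,24
\end{array}
\]

\begin{lemma}\label{lem:structure}
Let $0\le i\le j$ and $0\le t\le4q$.
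\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If $t<4q$, then $B_i(t)$ and $B_i(t+1)$ differ in exactly one bit.
\item Some $i$-block has index $t$.
\item Every occurrence of $B_i(t)$ in $\mathcal S$ is an $i$-block of index $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) This holds for $i=0$ by the Gray code. When $t$ grows by one, one of
$\lfloor t/2\rfloor$ and $\lceil t/2\rceil$ grows by one and the other stays
fixed. So the property passes from $i$ to $i+1$.

(b) This holds for $i=j$. It passes from $i+1$ to $i$ because the two
arguments in~\eqref{eq:rec} range over $0,\ldots,2q$ and $2q,\ldots,4q$.

(c) For $i=0$, the words $B_0(t)$ are distinct, and $11$ occurs in
$\mathcal S$ only at the start of a $0$-block. Assume the claim for some
$i<j$. An occurrence of $B_{i+1}(t)$ then consists of two consecutive
$i$-blocks, with indices $\lfloor t/2\rfloor<2q+\lceil t/2\rceil$.
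By~\eqref{eq:halves} they cannot be a right half followed by a left half, so
they form an $(i+1)$-block. The index of an $(i+1)$-block is the sum of the
indices of its halves minus $2q$, which here is $t$.
\end{proof}

\subsection{LZ77 Upper Bound}

\begin{lemma}\label{lem:upper}
$\zno(\mathcal S)\le\ell2^j+12q$.
\end{lemma}
\begin{proof}
Parse the first row bit by bit. By Lemma~\ref{lem:structure}(a), each of the
other $4q$ rows takes at most three phrases: the flipped bit, and the parts
before and after it, both copied from the previous row.
\end{proof}

\subsection{LZ-End Lower Bound}

Fix an LZ-End parsing of $\mathcal S$, or of any string that has
$\mathcal S$ as a prefix. Call a block of $\mathcal S$ \emph{marked} if it
contains a phrase end.

\begin{lemma}\label{lem:copy}
For every unmarked $i$-block $X$ there is an $i$-block $X'$ of the same index
further left. Moreover, if the $i$-block after $X$ is marked, then so is the
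$i$-block after $X'$.
\end{lemma}
\begin{proof}
One phrase covers $X$ and continues to the first phrase end $e$ after $X$.
This phrase has length at least two, so it is a copy. Let its source lie
$\Delta>0$ positions to the left. Shifting $X$ left by $\Delta$ gives an
occurrence $X'$ of the same word, which by Lemma~\ref{lem:structure}(c) is an
$i$-block of the same index. If the $i$-block after $X$ is marked, it contains
$e$. The $i$-block after $X'$ then contains $e-\Delta$. This is the last
position of the source, and hence a phrase end.
\end{proof}

\begin{lemma}\label{lem:lower}
The parsing has more than $(j+4)q$ phrases.
\end{lemma}
\begin{proof}
Let $N_i$ be the number of marked $i$-blocks. There are at least $N_0$
phrases. The rows have distinct indices, so $N_j=4q+1$ by
Lemma~\ref{lem:copy}. For $i<j$, the difference $N_i-N_{i+1}$ is the number of
$(i+1)$-blocks with both halves marked. It suffices to find $q$ such blocks.

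Let $0\le r<q$. The leftmost $i$-block of index $2q+2r+1$ exists by
Lemma~\ref{lem:structure}(b), and it is marked by Lemma~\ref{lem:copy}.
By~\eqref{eq:halves} it is a right half, and by~\eqref{eq:rec} the
corresponding left half has index $2r$ or $2r+1$.

We may therefore let $X_r$ be the leftmost $i$-block that has index $2r$ or
$2r+1$ and is directly followed by a marked $i$-block. By
Lemma~\ref{lem:copy}, $X_r$ is itself marked. Its index is below $2q$, so it
is the left half of an $(i+1)$-block, and both halves of that block are
marked. The blocks $X_0,\ldots,X_{q-1}$ have different indices, so we have
found $q$ different $(i+1)$-blocks.
\end{proof}

\subsection{Proof of the Main Result}

The logarithmic separation is already established: for $q=4^j$,
Lemmas~\ref{lem:upper} and~\ref{lem:lower} give $\zno(\mathcal S)=O(q)$ and
$\zend(\mathcal S)>jq$, while $\log|\mathcal S|=\Theta(j)$. It remains to
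match the constants and the exact length in Theorem~\ref{thm:main}.

For $k=1$ and $k=2$ the required lengths are $40$ and $108$. A string of zeros
works, since it has $\zno\le8$ and $\zend\ge1$. For $k\ge4$ choose
\[
 q=\frac{3k}{4},\qquad j=\max\{0,\lceil 2h/3\rceil-4\}.
\]
Then $d=h+2$ and $\ell=2h+7=c-3$. The row length satisfies
$\ell2^j\le\max\{c,k\}$. This is clear if $j=0$. Otherwise $h\ge7$, so
$\ell<16h/3\le2^{h/3+3}$, and also $2^j<2^{2h/3-3}$. As $\mathcal S$ has
$3k+1$ rows, it follows that
\[
 c(k+1)\le(3k+1)\ell\le|\mathcal S|\le(3k+1)\max\{c,k\}\le c(k+1)^2 .
\]
Let $T_k$ be the prefix of length $c(k+1)^2$ of $\mathcal S^{2k}$. It is
obtained from $\mathcal S$ by doubling at most $h+1\le k$ times, the last time
perhaps partially, and each doubling costs one LZ77 phrase. Thus
Lemmas~\ref{lem:upper} and~\ref{lem:lower} give
\[
 \zno(T_k)\le(c+k)+9k+k=c+11k,\qquad
 \zend(T_k)>(j+4)q\ge\frac{2h}{3}\cdot\frac{3k}{4}=\frac{k\log k}{2}.
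\]
Finally, $c=O(k)$ and $\log n=\Theta(\log k)$, so the ratio is
$\Omega(\log n)$. This proves Theorem~\ref{thm:main}.\qed

\section{Phrases with an Appended Character}\label{sec:appended}

In another common convention, a phrase is a possibly empty copy followed by
one explicit character, which the last phrase may omit. Let $\zno^+$ and
$\zend^+$ be the minimum phrase counts in this convention. The reduction
from~\cite{BGJLTZ} applies to our strings as well.

\begin{corollary}
We have $\zno^+(T_k)\le c+11k$ and $\zend^+(T_k)\ge(k\log k)/4$.
\end{corollary}
\begin{proof}
An ordinary LZ77 phrase can be read as a shorter copy followed by its last
character, so $\zno^+\le\zno$. In an LZ-End parsing with appended characters,
make each appended character a phrase of its own. All phrase ends survive, so
all sources remain valid. The first occurrence of each character is now a
phrase, and it serves as the source of later one-character phrases. Hence
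$\zend\le2\zend^+$, and Theorem~\ref{thm:main} gives both bounds.
\end{proof}

\end{document}
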